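\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QZ}{\QQ_p/\ZZ_p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Four}{\mathfrak{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\oBP}{\overline{\BP}}
\newcommand{\BPn}[1]{\BP\langle #1\rangle}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Mod}{Mod}
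\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cofib}

\begin{document}

\title{Iterated Categorification of the Chromatic Fourier Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barthel, Carmeli, Schlank and Yanovski constructed a Fourier transform for $\pi$-finite spectra over the Lubin--Tate spectrum $E_n$, and categorified it once under an additional hypothesis. For all primes $p$, all heights $n\ge1$ and all $k$, we determine exactly which $\pi$-finite spectra admit a $k$-fold categorified Fourier transform whose kernel takes values in the units of $E_n$. All $\pi$-finite $\BPn{n-1}$-modules do, for every $k$. All $\pi$-finite spectra do in a range of $k$ that grows superlinearly with $n$, and contains every $k\le n$ when $p$ is odd. The proof rests on a description of the image of the discrepancy spectrum of $E_n$ in the Brown--Comenetz dual of the sphere. In particular, we show that above the $(n+1)$-stem the discrepancy spectrum detects precisely the stable homotopy classes of Adams--Novikov filtration at most $n-2$.
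\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection{Background \& overview}

Fourier duality for a finite abelian group $M$ can be stated for functions, as an isomorphism $\mathbb{C}[M]\simeq\mathbb{C}^{M^*}$. It can also be stated for vector spaces, as an equivalence between $M$-graded vector spaces and representations of $M^*$. Both are built from the same kernel, the pairing $M\otimes M^*\to\mathbb{C}^\times$, which is delooped once in the second case. This paper asks how often one can repeat this step in chromatic homotopy theory.

Fix a prime $p$ and a height $n\ge1$. Let $E=E_n$ be the Lubin--Tate spectrum over $\overline{\FF}_p$, and write $IM$ for the $p$-local Brown--Comenetz dual of a spectrum $M$. Consider the sequence
\[
 \cC_0=E,\qquad \cC_1=\Mod_E(\mathrm{Sp}_{K(n)}),\qquad \cC_{k+1}=\Mod_{\cC_k}(\mathrm{Pr}^{L})\quad(k\ge1),
\]
in which each term is the unit of the next. For a connective $\pi$-finite spectrum $M$, a \emph{$k$-fold categorified Fourier transform} is an equivalence of commutative algebras in $\cC_{k+1}$,
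\begin{equation}\label{eq:four}
 \cC_k[M]\iso \cC_k^{\,\Omega^{\infty-(n+k)}IM},
\end{equation}
from a group algebra to an algebra of functions. Hopkins and Lurie \cite[Corollary 5.3.26]{HL} constructed it for $k=0$ and $\ZZ$-modules $M$. Barthel, Carmeli, Schlank and Yanovski developed the general theory and proved the following.

\begin{thm}[{\cite[Theorems D, G and E]{BCSY}}]\label{thm:bcsy}
Let $M$ be a connective $\pi$-finite $p$-local spectrum.
\begin{enumerate}
 \item The equivalence \eqref{eq:four} exists for $k=0$.
 \item It exists for $k=1$, provided that $\pi_{n+1}\Sph\otimes\pi_0M\to\pi_{n+1}M$ is zero.
 \item The $p$-local discrepancy spectrum $F:=\fib(E^\times_{(p)}\to L_nE^\times)$ of \cite{AHR} satisfies $\tau_{\ge0}F\simeq\tau_{\ge0}\Sigma^nI\Sph$.
\end{enumerate}
\end{thm}

Their categorification theorem can be iterated, but at every level it covers only the modules over $\tau_{\le n}\Sph$. They conjectured that the hypothesis in (2) can be dropped \cite[Conjecture 7.10]{BCSY}. Keidar and Ragimov \cite{KR} found evidence for this by computing braiding characters, and Keidar \cite[Conjecture 1.4]{Kei} proposed a Galois-theoretic strengthening. These conjectures concern $k=1$. We treat all $k$ at once.

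A transform as in \eqref{eq:four} is obtained from a \emph{kernel}, which is a pairing $M\otimes M'\to\cC_k^\times$. The $k$-connective cover of $\cC_k^\times$ is $\Sigma^kE^\times$, and we call a kernel \emph{scalar} if it takes values there. The kernels in Theorem~\ref{thm:bcsy} are scalar. Our main result is a necessary and sufficient condition for the existence of an equivalence with scalar kernel. The condition does not mention $E$.

\begin{defn}\label{def:adm}
A map of spectra is a \emph{ghost} if it is zero on $\BP$-homology. It has \emph{filtration $\ge s$} if it is a composite of $s$ ghosts. A map $y\colon V\to\Sph$ is \emph{$n$-negligible} if it has filtration $\ge n$ and $\pi_iV=0$ for $i\le n$. A spectrum $M$ is \emph{$n$-admissible} if $y\otimes M\colon V\otimes M\to M$ is null for every $n$-negligible $y$.
\end{defn}

\begin{theorem}[\ref{thm:main}]\label{A}
Let $n\ge1$ and $k\ge0$, and let $M$ be a $[0,n+k]$-finite $p$-local spectrum. The following are equivalent:
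\begin{enumerate}
 \item For some $[0,n+k]$-finite $p$-local spectrum $M'$, there is an equivalence $\cC_k[M]\iso\cC_k^{\,\Omega^\infty M'}$ with scalar kernel.
 \item $M$ is $n$-admissible.
\end{enumerate}
In this case, necessarily $M'\simeq\Sigma^{n+k}IM$.
\end{theorem}

Modules over $\tau_{\le n}\Sph$ are admissible for connectivity reasons. The condition on the filtration provides many more examples, which we now describe.

\subsubsection{All categorical levels}

The Hopkins--Lurie transform applies to modules over $\ZZ_{(p)}=\BPn0$. At height $n$, this ring can be replaced by one of height $n-1$, simultaneously at all categorical levels.

\begin{theorem}[\ref{thm:bpn}]\label{B}
All $\pi$-finite $\BPn m$-modules are $n$-admissible if and only if $m\le n-1$. In particular, \eqref{eq:four} exists for every $k\ge0$ and every $[0,n+k]$-finite $\BPn{n-1}$-module $M$.
\end{theorem}

\subsubsection{Spherical orientations}

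Let $d(n,p)$ be the largest $d$ such that every $n$-negligible map becomes null in $\tau_{\le d}\Sph$. It is finite by Theorem~\ref{B}. Theorem~\ref{thm:bcsy}(1) corresponds to the evident bound $d(n,p)\ge n$.

\begin{theorem}[\ref{prop:sph}, \ref{thm:range}]\label{C}
The $\infty$-category $\cC_{k+1}$ has a scalar $\Sph_{(p)}$-orientation of height $n+k$ if and only if $n+k\le d(n,p)$. In this range, \eqref{eq:four} holds naturally for all $[0,n+k]$-finite $p$-local $M$. Moreover:
\begin{enumerate}
 \item For every prime $p$, we have $d(n,p)/n\to\infty$ as $n\to\infty$.
 \item If $p$ is odd, then $d(n,p)\ge2n$.
 \item For every $k$, we have $d(n,p)\ge n+k$ for all but finitely many pairs $(n,p)$.
 \item If $p\ge5$ and $7\le n\le2p+1$, write $n-3=2j+\epsilon$ with $\epsilon\in\{0,1\}$. Then
 \[ d(n,p)=j(2p^2-2p-2)+\epsilon(2p-3)-1. \]
\end{enumerate}
\end{theorem}

For example, at $p=5$ the spherical Fourier transform over $E_7$ can be categorified with scalar kernel exactly $68$ times.

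\begin{rem}
The existence statements above give Fourier transforms and orientations in the usual sense of \cite{BCSY}. The non-existence statements concern scalar kernels only. We do not decide whether other kernels give spherical orientations beyond $d(n,p)$; see Question~\ref{q}.
\end{rem}

\subsubsection{The discrepancy spectrum}

Scalar kernels at level $k$ are controlled by $\tau_{\ge-k}F$. Our main technical result, Theorem~\ref{thm:lift}, decides which maps from a torsion spectrum to $\Sigma^nI\Sph$ lift to $F$. By Theorem~\ref{thm:bcsy}(3), every non-zero class in the first $n$ stable stems acts non-trivially on $\pi_*F$, with values in $\pi_nF\cong\QZ$. We determine what happens in all the other stems.

\begin{theorem}[\ref{thm:AN}]\label{D}
Let $x\in\pi_t\Sph_{(p)}$ with $t\ge n+2$. The map $x\colon\pi_{n-t}F\to\pi_nF$ is zero if and only if $x$ has Adams--Novikov filtration $\ge n-1$. For $t=n+1$, it is zero if and only if $x$ has Adams--Novikov filtration $\ge n$.
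\end{theorem}

Our source of maps into $E^\times$ is the chromatic Nullstellensatz of Burklund, Schlank and Yuan \cite{BSY}. It applies only to connective spectra, whereas we need maps out of $\tau_{\ge-k}\Sigma^nI\Sph$. We bridge this gap by resolving the sphere for $n$ steps and dualizing. The result is built from spectra whose infinite loop spaces have even homology, and a higher root of unity extends over its connective cover. For the converse, we use that $L_{n-1}E^\times$ is built in $n$ steps from spectra on whose homology theories ghosts vanish.

The spaces with even homology that we start from are those of Wilson \cite{W1,W2}. They were related to twists and orientations of $E_n$ by Sati and Westerland \cite{SW} and by Chatham, Hahn and Yuan \cite{CHY}. The idea of extending the higher roots of unity over a Wilson space, which is our first step, should be credited to these works.

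\subsubsection{Organization}

Section~\ref{sec:even} collects the homological algebra of even spectra and introduces their Wilson dimension. In Section~\ref{sec:disc}, we prove the lifting criterion for $F$ and Theorem~\ref{D}. In Section~\ref{sec:four}, we translate the criterion into Theorem~\ref{A}. In Section~\ref{sec:adm}, we find examples and non-examples of admissible spectra, and prove Theorems~\ref{B} and~\ref{C}.

\subsubsection{Notation and conventions}

We follow the terminology of \cite{BCSY}, including the treatment of size issues in \cite[Convention 5.1]{BCSY}. In addition:
\begin{enumerate}
 \item Spectra, other than spectra of units, are $p$-local. In particular $\Sph=\Sph_{(p)}$. We identify abelian groups with Eilenberg--MacLane spectra, and regard $\BP$ as an $\mathbb{E}_4$-ring \cite{BM}.
 \item A spectrum is \emph{$[0,N]$-finite} if its homotopy groups are finite and lie in degrees $0,\dots,N$. It is \emph{torsion} if it is rationally trivial. We write $\Gamma X=\fib(X\to X\otimes\QQ)$.
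 \item We write $I=I\Sph$. Thus, maps $X\to\Sigma^nI$ correspond to characters $\pi_nX\to\QZ$.
 \item We set $\nu_r=(p^r-1)/(p-1)$, so that $|v_1\cdots v_{r-1}|=2\nu_r-2r$.
 \item We set $\oBP=\cof(\Sph\to\BP)$ and $D_s=(\Sigma^{-1}\oBP)^{\otimes s}$. The maps $\cdots\to D_1\to D_0=\Sph$ form the Adams--Novikov tower.
\end{enumerate}

\section{Even Spectra and Wilson Dimension}\label{sec:even}

This section does not involve $E$. We first use injective resolutions to control maps of high filtration. We then use free resolutions to measure how far an infinite loop space is from having even homology.

\subsection{Even spectra and ghosts}

\subsubsection{Free and cofree spectra}

A spectrum is \emph{even} if its odd homotopy groups vanish. An \emph{exact sequence} is a cofiber sequence of three even spectra. A map of even spectra is an \emph{injection} or a \emph{surjection} if it is so on homotopy groups. A spectrum is \emph{free} if it is a sum of even suspensions of $\BP$. It is \emph{cofree} if it is an even $\BP$-module whose homotopy is an injective graded $\BP_*$-module.

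Let $A$ be even. Since $\BP$ has only even cells, $\BP_*A$ is even, $[P,\Sigma A]=0$ for $P$ free, and $A$ receives a surjection from a free spectrum. The fiber of such a surjection is a \emph{syzygy} of $A$.

If $J$ is cofree, then $[X,J]\cong\Hom_{\BP_*}(\BP_*X,J_*)$ for all $X$. Hence ghosts into $J$ are null, and $[A,\Sigma J]=0$. A surjection $P\to IA$ from a free spectrum gives an injection $A\to IP$ into a cofree one. The cofiber of an injection into a cofree spectrum is a \emph{cosyzygy} of $A$, and we write $A^{(r)}$ for a chosen $r$-th iterated cosyzygy.

The two vanishing statements give the horseshoe lemma in both directions. That is, in an exact sequence $A'\to A\to A''$, given $r$-th (co)syzygies of $A'$ and $A''$ fit into an exact sequence with some $r$-th (co)syzygy of $A$.

\begin{lem}\label{lem:cosyz}
A bounded even spectrum $A$ that is $a$-truncated has cosyzygies $A^{(r)}$ that are $(a+2r-2\nu_r)$-truncated.
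\end{lem}

\begin{proof}
By the horseshoe lemma, we may assume that $A$ is a $\ZZ_{(p)}$-module in degree $a=0$. Let $Q^0\to Q^1$ be an injective resolution of $A$ over $\ZZ_{(p)}$. Let $\Lambda_\bullet$ be the Koszul resolution of $\ZZ_{(p)}$ over $\BP_*$ on $v_1,v_2,\dots$. The total complex of $\Hom_{\ZZ_{(p)}}(\Lambda_\bullet,Q^\bullet)$ is an injective resolution of $A$ over $\BP_*$. Its $r$-th term involves only $\Lambda_r$ and $\Lambda_{r-1}$, so it lies in even degrees $\le2r-2\nu_r$. Injective $\BP_*$-modules, and maps into them, are realized by $\BP$-modules. Realizing the resolution one step at a time, we obtain $A^{(r)}$ whose homotopy embeds in the $r$-th term.
\end{proof}

\subsubsection{Maps of high filtration}

The next lemma is standard; see \cite{Chr} for the formalism. It shows that on $\pi_*\Sph$, the filtration of Definition~\ref{def:adm} is the Adams--Novikov filtration.

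\begin{lem}\label{lem:filt}
The map $D_s\otimes Y\to Y$ has filtration $\ge s$, and every map $\Sigma^t\Sph\to Y$ of filtration $\ge s$ factors through it.
\end{lem}

\begin{proof}
The map $D_1\otimes Y\to Y$ is a ghost, because $Y\to\BP\otimes Y$ is split injective on $\BP_*$. Conversely, let $\Sigma^t\Sph=Y_0\to\cdots\to Y_s=Y$ be ghosts, and suppose that the map to $Y_i$ has been lifted to $D_i\otimes Y_i$. As $\BP_*D_i$ is free, the composite $\Sigma^t\Sph\to D_i\otimes Y_{i+1}$ is a ghost. It therefore vanishes in $\pi_t(\BP\otimes D_i\otimes Y_{i+1})$, and lifts to $D_{i+1}\otimes Y_{i+1}$.
\end{proof}

\begin{lem}\label{lem:tower}
Let $T=T_f\to\cdots\to T_0\to T_{-1}=0$ be a tower with $\fib(T_\sigma\to T_{\sigma-1})=\Sigma^{-\sigma}A_\sigma$, where each $A_\sigma$ is even. Choose iterated cosyzygies of the $A_\sigma$. For every $s\ge f$, there is a map $\Sigma^{-s}B\to T$ through which all maps to $T$ of filtration $\ge s$ factor, where $B$ is an iterated extension of the even spectra $A_\sigma^{(s-\sigma)}$.
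\end{lem}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Let $A_0\to J$ be the injection defining $A_0^{(1)}$, and put $T'=\cof(T\to A_0\to J)$. Every ghost into $T$ lifts to $\Sigma^{-1}T'$. Thus, a map to $T$ of filtration $\ge s$ lifts to a map to $\Sigma^{-1}T'$ of filtration $\ge s-1$.

If $f=0$, then $T'=A_0^{(1)}$. Otherwise, the spectra $\cof(T_\sigma\to J)$ for $1\le\sigma\le f$ form a tower of the same kind for $T'$, with one stage fewer. Its even layers are $A',A_2,\dots,A_f$, where $A'$ sits in an exact sequence $A_1\to A'\to A_0^{(1)}$. Choose the cosyzygies of $A'$ by the horseshoe lemma. In both cases, the inductive hypothesis for $T'$ and $s-1$ gives the claim.
\end{proof}

\subsection{Wilson spectra}

\begin{defn}
An even spectrum $A$ is a \emph{Wilson spectrum} if $\pi_iA$ is torsion-free for $i>0$, and $H_*(\Omega^\infty A;\FF_p)$ is concentrated in even degrees.
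\end{defn}

This condition depends only on $\tau_{\ge2}A$. It is preserved by retracts and by arbitrary sums. The basic examples come from the following theorem.

\begin{thm}[Wilson \cite{W1,W2}]\label{thm:wilson}
For every integer $a$, the space $\Omega^\infty\Sigma^{2a}\BP$ has even mod $p$ homology. For $m\ge0$ and $a\le\nu_{m+1}$, the map $\Omega^\infty\Sigma^{2a}\BP\to\Omega^\infty\Sigma^{2a}\BPn m$ has a section. In particular, $\Sigma^{2a}\BPn m$ is then a Wilson spectrum.
\end{thm}

\subsubsection{Closure properties}

\begin{lem}\label{lem:flat}
If $J$ is cofree, then $IJ$ is a Wilson spectrum.
\end{lem}

\begin{proof}
As $\BP_*$ is coherent, the character module $A_*=\pi_*IJ$ of the injective module $J_*$ is flat, and in particular torsion-free. For a finite complex $X$, we thus have $(IJ)^*X\cong A_*\otimes_{\BP_*}\BP^*X$. Hence every map $X\to\Omega^\infty IJ$ factors through a finite product of spaces $\Omega^\infty\Sigma^{2a}\BP$. Every homology class is carried by a finite complex, so the odd ones vanish.
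\end{proof}

\begin{lem}\label{lem:odd}
Let $X$ be a space with even mod $p$ homology. Let $B$ be a connective even spectrum with $p$-complete torsion-free homotopy groups. Then $B^1(X)=0$.
\end{lem}

\begin{proof}
Let $\pi$ be a homotopy group of $B$, and let $i$ be odd. The group $H^i(X;\pi)$ is derived $p$-complete, and its reduction mod $p$ embeds in $H^i(X;\pi/p)=0$. So it vanishes. It follows that $(\tau_{\le m}B)^1(X)=0$ for all $m$, and that the tower of groups $(\tau_{\le m}B)^0(X)$ has surjective maps. We conclude by the Milnor sequence.
\end{proof}

\begin{lem}\label{lem:resolving}
Let $A'\to A\to A''$ be an exact sequence in which $A''$ is a Wilson spectrum. Then $A'$ is a Wilson spectrum if and only if $A$ is.
\end{lem}

\begin{proof}
We may assume that all three spectra are $2$-connective. If $A'$ is Wilson, then so is $A$, by the Serre spectral sequence. Conversely, suppose that $A$ is Wilson. All homotopy groups involved are then torsion-free. So $p$-completion keeps them even and torsion-free, and it does not change the mod $p$ homology of the infinite loop spaces. After $p$-completion, $\Omega^\infty A''\to\Omega^\infty\Sigma A'$ is null by Lemma~\ref{lem:odd}. Thus $\Omega^\infty A\simeq\Omega^\infty A'\times\Omega^\infty A''$, and $\Omega^\infty A'$ has even homology.
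\end{proof}

\subsubsection{Wilson dimension}

Wilson spectra therefore form a resolving class, and we can imitate the dimension theory of Auslander and Bridger \cite{AB}. By Schanuel's argument, any two $s$-th syzygies of an even spectrum agree up to free summands. By Lemma~\ref{lem:resolving}, a syzygy of a Wilson spectrum is again one.

\begin{defn}
The \emph{Wilson dimension} $w(A)\in\{0,1,\dots,\infty\}$ of an even spectrum $A$ is the least $s$ for which an $s$-th syzygy of $A$ is a Wilson spectrum.
\end{defn}

\begin{lem}\label{lem:ineq}
For an exact sequence $A'\to A\to A''$, we have:
\begin{enumerate}
 \item $w(A)\le\max\{w(A'),\,w(A'')\}$.
 \item $w(A')\le\max\{w(A),\,w(A'')-1\}$.
 \item $w(A'')\le\max\{w(A),\,w(A')+1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (1) follows from the horseshoe lemma and Lemma~\ref{lem:resolving}. For (2), let $P\to A''$ be a surjection from a free spectrum, with fiber $S''$. Pulling it back to $A$ gives an exact sequence $S''\to A'\oplus P\to A$, to which we apply (1). For (3), let $P\to A$ be a surjection from a free spectrum, with fiber $S$. The fiber $S''$ of $P\to A''$ is a syzygy of $A''$, and we apply (1) to $S\to S''\to A'$.
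\end{proof}

\begin{prop}\label{prop:wdim}
If $A$ is even and $2s$-truncated, with $s\ge0$, then $w(A)\le s$.
\end{prop}

\begin{proof}
We first show, by induction on $r\ge0$, that $w(\Sigma^{2a}\BPn m)\le r$ whenever $m\ge 0$ and $a\le\nu_{m+1}+r$. The case $r=0$ is Theorem~\ref{thm:wilson}. For $r\ge1$, consider the exact sequence
\[
 \Sigma^{2(a+p^{m+1}-1)}\BPn{m+1}\xrightarrow{\ v_{m+1}\ }\Sigma^{2a}\BPn{m+1}\too\Sigma^{2a}\BPn m.
\]
Since $a+p^{m+1}-1\le\nu_{m+2}+r-1$, the first two terms have dimension $\le r-1$. So Lemma~\ref{lem:ineq}(3) applies.

Taking $m=0$ gives $w(\Sigma^{2a}\ZZ_{(p)})\le a-1$ for $a\ge1$. The same bound holds for free $\ZZ_{(p)}$-modules. By Lemma~\ref{lem:ineq}(3), we get $w(\Sigma^{2a}\pi)\le a$ for every $\ZZ_{(p)}$-module $\pi$. Finally, $A$ is a finite extension of such spectra with $1\le a\le s$ and of the Wilson spectrum $\tau_{\le0}A$.
\end{proof}

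\section{The Discrepancy Spectrum in Negative Degrees}\label{sec:disc}

We now turn to $F$. Being torsion, $F$ maps canonically to $E^\times$, and every map from an $L_n$-acyclic spectrum to $E^\times$ lifts uniquely to $F$. Bounded above torsion spectra are $L_n$-acyclic.

By Theorem~\ref{thm:bcsy}(3), $F$ is $n$-truncated and $\pi_nF\cong\QZ$. Fix a $\ZZ_{(p)}$-orientation
\[ \omega\colon\Sigma^n\QZ\too E^\times, \]
as provided by \cite[Corollary 7.2]{BCSY}, and let $\zeta$ be its restriction to $\Sigma^n\FF_p$. The Fourier transform gives an equivalence
\begin{equation}\label{eq:split}
 E[\Sigma^n\FF_p]\iso\prod_{a\in\FF_p}E,
\end{equation}
whose $a$-th coordinate is the augmentation defined by $\zeta^a$. Here and below, $E$-algebras are $K(n)$-localized. In particular $\zeta$ is not null, so $\omega$ induces an isomorphism $\QZ\cong\pi_nF$. We use it as an identification.

\subsection{Extending higher roots of unity}

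\subsubsection{Maps from connective spectra}

We use the following form of the Nullstellensatz \cite[Theorem F]{BSY}: a map from a connective spectrum to $\pic(\cC_1)$ is null if and only if its $K(n)$-local Thom spectrum is non-zero.

\begin{lem}\label{lem:null}
Let $X$ be a connective spectrum and let $f\colon X\to\Sigma E^\times$. Then $f$ is null in each of the following cases:
\begin{enumerate}
 \item For some non-zero commutative algebra $R$ in $\cC_1$, the induced map of spaces $\Omega^\infty X\to\Omega^\infty\Sigma R^\times$ is null.
 \item $X$ is a Wilson spectrum.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), the Thom spectrum of $f$ becomes $R[\Omega^\infty X]\ne0$ after base change to $R$. Hence $f$ is null as a map to $\pic(\cC_1)$. The fiber of $\Sigma E^\times\to\pic(\cC_1)$ lies in degree $-1$, so $f$ itself is null.

In case (2), the components of $\Omega^\infty X$ are simply connected. So $\Omega^\infty f$ lifts to $\Omega^\infty\Sigma\tau_{\ge2}E^\times$, and it is null by Lemma~\ref{lem:odd}. Now apply (1) with $R=E$.
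\end{proof}

For $0\le i\le n$, put $W_i=\Sigma^{2\nu_i-2i}\BPn{i-1}$, where $\BPn{-1}=\FF_p$. With $v_0=p$, we have exact sequences
\begin{equation}\label{eq:W}
 W_{i+1}\xrightarrow{\ v_i\ }\Sigma^{2\nu_i-2i}\BPn i\too W_i.
\end{equation}
Their boundary maps compose to a map
\[
 \delta\colon\Sigma^n\FF_p\too\Sigma^{2n}W_n=\Sigma^{2\nu_n}\BPn{n-1}.
\]
Let $W=\Sigma^{2n}IIW_n$ be the $p$-completion of the target. We also write $\delta$ for the map to $W$.

\begin{prop}\label{prop:first}
For some $a\in\FF_p^\times$, the map $\zeta^a$ extends along $\delta$ to a map $W\to E^\times$.
\end{prop}

\begin{proof}
We first check that $\Omega^\infty\delta$ is non-zero on reduced $K(n)$-cohomology (compare \cite{RWY}). For this, we may work before $p$-completion. The $i$-th boundary map of \eqref{eq:W} covers the Milnor operation $Q_i$, up to a unit. So $\delta$ pulls the bottom mod $p$ class back to a unit multiple of $Q_{n-1}\cdots Q_0\iota_n$ on the space $K(\FF_p,n)$. This class is non-zero. Indeed, for the standard generators $x_1,\dots,x_n$ of $H^1(BC_p^n;\FF_p)$, we have
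\[
 Q_{n-1}\cdots Q_0(x_1\cdots x_n)=\pm\det\big((\beta x_i)^{p^{j-1}}\big)_{1\le i,j\le n}\ne0.
\]
Choose a finite skeleton $X$ of $K(\FF_p,n)$ on which it is still non-zero.

By Theorem~\ref{thm:wilson}, the bottom class of $\Omega^\infty\Sigma^{2\nu_n}\BPn{n-1}$ lifts to reduced $\BP$-cohomology, and hence to a class $z$ in reduced $k(n)$-cohomology. Its pullback to $k(n)^{2\nu_n}(X)$ is non-zero. The kernel of $v_n$ on $k(n)^b(X)$ is a quotient of $H^{b-2p^n+1}(X;\FF_p)$. This group vanishes for $b\le2\nu_n$, because $2\nu_n\le2p^n-2$. So the pullback of $z$ is killed by no power of $v_n$, and it is non-zero in $K(n)^*(X)$, as required.

By \eqref{eq:split}, $E[W]$ is the product of the algebras $R_a=E[W]\otimes_{E[\Sigma^n\FF_p]}E$ formed along the augmentations $\zeta^a$. If $R_a$ vanished for all $a\ne0$, then $E[\delta]$ would vanish on the fiber of the trivial augmentation. Then $\Omega^\infty\delta$ would be zero on reduced $K(n)$-homology, contrary to the above. So $R_a\ne0$ for some $a\ne0$. By construction, $\zeta^a$ extends along $\delta$ over $R_a$. Hence the obstruction
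\[ \cof(\delta)\too\Sigma^{n+1}\FF_p\xrightarrow{\ \zeta^a\ }\Sigma E^\times \]
vanishes in $\Sigma R_a^\times$. It is null by Lemma~\ref{lem:null}(1).
\end{proof}

\subsubsection{Resolving the sphere}

Let $\Sigma^n\FF_p\to\Sigma^nI$ be the shifted dual of the unit $\Sph\to\FF_p$. The next proposition is the heart of the paper. It extends $\delta$ from $\Sigma^n\FF_p$ to all of $\Sigma^nI$.

\begin{prop}\label{prop:K}
There is a map $K\to\Sph$ of filtration $\ge n$ with the following property. For $Z=\Sigma^nIK$, the composite $\Sigma^n\FF_p\to\Sigma^nI\to Z$ factors as
\[ \Sigma^n\FF_p\xrightarrow{\ \delta\ }W\too\tau_{\ge0}Z\too Z, \]
and the cofiber of $W\to\tau_{\ge0}Z$ is a Wilson spectrum.
\end{prop}

\begin{proof}
Put $H_i=IW_i$, and let $H_i\to H_i'\to H_{i+1}$ be the dual of \eqref{eq:W}. For $0\le i\le n$, we construct maps $X_i\to B_i\to H_i$ such that:
\begin{enumerate}
 \item[(a)] $\BP_*X_i$ is even, and the cofiber of $X_i\to B_i$ is $\oBP^{\otimes(i+1)}$.
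 \item[(b)] There is an exact sequence $C_i\to B_i\to H_i$ with $w(\Sigma^{2n}IC_i)\le n-i$.
\end{enumerate}
We also construct maps $\Sigma^{-1}X_{i+1}\to X_i$ lying over the boundary maps $\Sigma^{-1}H_{i+1}\to H_i$. For $i=0$, take $\Sph\to\BP\to\FF_p$. As $C_0$ is connective, (b) follows from Proposition~\ref{prop:wdim}.

Suppose that stage $i<n$ is given. Choose an injection $C_i\to J$ into a cofree spectrum, with cofiber $C'$. It extends to $B_i$, since $[H_i,\Sigma J]=0$. Together with $B_i\to H_i\to H_i'$, this gives a map $B_i\to J\oplus H_i'$ over $H_i\to H_i'$. Its cofiber $B'$ sits in an exact sequence
\[ C'\too B'\too H_{i+1}. \]
Define $X_{i+1}=\cof(X_i\to J\oplus H_i')$. It maps to $B'$, and hence to $H_{i+1}$, compatibly with the boundary maps. By (a), there is a cofiber sequence
\[ \oBP^{\otimes(i+1)}\too X_{i+1}\too B', \]
so $\BP_*X_{i+1}$ is even.

Put $P=\BP\otimes\oBP^{\otimes(i+1)}$, and let $B_{i+1}$ be the pushout of $X_{i+1}$ along the unit map $\oBP^{\otimes(i+1)}\to P$. Then (a) holds for $i+1$, and there is an exact sequence $P\to B_{i+1}\to B'$. The fiber $C_{i+1}$ of $B_{i+1}\to B'\to H_{i+1}$ thus sits in an exact sequence
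\[ P\too C_{i+1}\too C'. \]
As $P$ is $2(i+1)$-connective, Proposition~\ref{prop:wdim} gives $w(\Sigma^{2n}IP)\le n-i-1$. Lemmas~\ref{lem:flat} and~\ref{lem:ineq}(2), applied to
\[ \Sigma^{2n}IC'\too\Sigma^{2n}IJ\too\Sigma^{2n}IC_i, \]
give $w(\Sigma^{2n}IC')\le n-i-1$. So (b) holds for $i+1$, by Lemma~\ref{lem:ineq}(1).

Now take $K=\Sigma^{-n}X_n\to X_0=\Sph$. Each map $\Sigma^{-1}X_{i+1}\to X_i$ is a ghost for parity reasons, so the composite has filtration $\ge n$. It lies over $\Sigma^{-n}H_n\to\FF_p$, whose shifted dual is $\delta$. Therefore $\Sigma^n\FF_p\to Z$ factors as
\[ \Sigma^n\FF_p\xrightarrow{\ \delta\ }W=\Sigma^{2n}IH_n\too\Sigma^{2n}IB_n\too\Sigma^{2n}IX_n=Z. \]
The fiber of the last map is $\Sigma^{2n}I(\oBP^{\otimes(n+1)})$, which is $(-2)$-truncated. So this map is an equivalence on connective covers. The cofiber of $W\to\tau_{\ge0}Z$ is then $\tau_{\ge0}\Sigma^{2n}IC_n$, which is a Wilson spectrum by (b).
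\end{proof}

The composite $y_0\colon\tau_{>n}K\to K\to\Sph$ is $n$-negligible. Write $\Sph/y_0$ for its cofiber, and set
\[ U=\Gamma\,\Sigma^nI(\Sph/y_0). \]
This is an $n$-truncated torsion spectrum, and $U\to\Sigma^nI$ is an isomorphism on $\pi_n$.

\begin{prop}\label{prop:U}
There is a map $U\to F$ that is an isomorphism on $\pi_n$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:K} and Lemma~\ref{lem:null}(2), the map $W\to E^\times$ of Proposition~\ref{prop:first} extends to $\tau_{\ge0}Z$. We have $\tau_{<0}Z=\Sigma^nI(\tau_{>n}K)$, so $\Sigma^nI(\Sph/y_0)$ is the fiber of $\Sigma^nI\to\tau_{<0}Z$. It therefore maps to $\tau_{\ge0}Z$. The resulting map $U\to\tau_{\ge0}Z\to E^\times$ lifts to $F$.

The map $\Sigma^n\FF_p\to\Sigma^nI$ lifts uniquely to $U$, and by construction its composite to $E^\times$ is $\zeta^a$, with $a\ne0$. So $\pi_nU\to\pi_nF$ is an endomorphism of $\QZ$ that is injective on the elements of order $p$. It is thus an automorphism.
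\end{proof}

\subsection{The lifting criterion}

\subsubsection{Vanishing of negligible maps}

The converse direction uses only the connectivity of $E^\times$ and its chromatic localizations.

\begin{prop}\label{prop:vanish}
If $y\colon V\to\Sph$ is $n$-negligible, then $y_*\colon\pi_n(V\otimes F)\to\pi_nF$ is zero.
\end{prop}

\begin{proof}
Put $G=E^\times_{(p)}$, $L=L_{n-1}G$ and $C=\fib(G\to L)$. The base point components of $\Omega^\infty G$ and $\Omega^\infty E$ are equivalent. The Bousfield--Kuhn functor \cite{Kuhn} therefore gives
\begin{equation}\label{eq:BK}
 L_{K(j)}G\simeq L_{K(j)}E\qquad\text{for all } j\ge1.
\end{equation}

\emph{Step 1: $\pi_nF\to\pi_nC$ is injective.} The cofiber of $F\to C$ is the monochromatic layer $M_nG$. It depends only on $L_{K(n)}G$ \cite[Theorem 6.19]{HSt}, so it is equivalent to $M_nE$. The homotopy of $M_nE$ is $\Sigma^{-n}E_*/(p^\infty,u_1^\infty,\dots,u_{n-1}^\infty)$, which vanishes in degree $n+1$ by parity.

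\emph{Step 2: maps of filtration $\ge n$ are zero on $L$-homology.} By the chromatic fracture cube \cite{ACB}, $L$ is the limit of a punctured $n$-cube with vertices
\[ L_SG=L_{K(s_1)}\cdots L_{K(s_r)}G,\qquad\emptyset\ne S=\{s_1<\cdots<s_r\}\subseteq\{0,\dots,n-1\}. \]
Hence $L$ has a filtration with the $n$ layers $\bigoplus_{|S|=r}\Sigma^{1-r}L_SG$, for $1\le r\le n$. By induction on the number of layers, it suffices to show that every ghost is zero on $L_SG$-homology.

For $S=\{0\}$ this holds because $L_SG$ is rational. Otherwise, $L_SG\simeq L_SE$ by \eqref{eq:BK}. The ring $\pi_*L_SE$ is obtained from the Noetherian ring $E_*$ by repeatedly inverting some $v_j$ and completing at $(p,\dots,v_{j-1})$; see \cite[\S2]{Hov}. It is thus flat over $E_*$. As $E$ is Landweber exact, $(L_SE)_*X\cong\pi_*L_SE\otimes_{\BP_*}\BP_*X$, and ghosts vanish on this functor.

\emph{Step 3.} As $G$ is connective and $V$ is $(n+1)$-connective, $\pi_n(V\otimes G)=0$. So the boundary map $\pi_{n+1}(V\otimes L)\to\pi_n(V\otimes C)$ is surjective. By Step 2, $y_*\colon\pi_n(V\otimes C)\to\pi_nC$ is zero. We conclude by Step 1.
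\end{proof}

\begin{thm}\label{thm:lift}
Let $Y$ be a torsion spectrum and let $\chi\colon\pi_nY\to\QZ=\pi_nF$ be a character. Then $\chi$ is induced by a map $Y\to F$ if and only if the composite
\[ \pi_n(V\otimes Y)\xrightarrow{\ y_*\ }\pi_nY\xrightarrow{\ \chi\ }\QZ \]
is zero for every $n$-negligible map $y\colon V\to\Sph$.
\end{thm}

\begin{proof}
Necessity follows from Proposition~\ref{prop:vanish}. Conversely, regard $\chi$ as a map $Y\to\Sigma^nI$. The condition for $y_0$ says that its composite to $\Sigma^nI(\tau_{>n}K)$ is null. So it lifts to $\Sigma^nI(\Sph/y_0)$, and then to $U$, because $Y$ is torsion. The map of Proposition~\ref{prop:U} acts on $\pi_n$ by a fixed $u\in\ZZ_p^\times$, so $u\chi$ is induced by a map to $F$. Applying this argument to $u^{-1}\chi$, which satisfies the same condition, proves the claim.
\end{proof}

\subsubsection{Detection of the stable stems}

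\begin{thm}\label{thm:AN}
Let $x\in\pi_t\Sph$ with $t\ge n+1$. The map $x\colon\pi_{n-t}F\to\pi_nF$ is zero if and only if $x$ has Adams--Novikov filtration $\ge n$ when $t=n+1$, and $\ge n-1$ when $t\ge n+2$.
\end{thm}

\begin{proof}
Let $q_r\colon V_r=\Sigma^{t-1}\Sph/p^r\to\Sigma^t\Sph$ be the projection to the top cell. It is a ghost.

Suppose that $x$ has the stated filtration. If $t=n+1$, then $x$ is $n$-negligible and Proposition~\ref{prop:vanish} applies. If $t\ge n+2$, then $xq_r$ is $n$-negligible for all $r$. Every class in $\pi_{n-t}F$ is killed by some $p^r$, and so comes from $\pi_n(V_r\otimes F)$. Again Proposition~\ref{prop:vanish} applies.

Conversely, suppose that $x$ acts by zero. By Proposition~\ref{prop:U}, it also acts by zero on $\pi_{n-t}U$. This group surjects onto the characters of $\pi_t(\Sph/y_0)$ of finite order, and multiplication by $x$ is, up to sign, evaluation at $x$. Hence
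\begin{equation}\label{eq:div}
 x\in p^r\,\pi_t(\Sph/y_0)\qquad\text{for all } r.
\end{equation}
If $t=n+1$, then $\pi_t(\Sph/y_0)$ is a quotient of the finite group $\pi_t\Sph$. So $x$ factors through $y_0$, and has filtration $\ge n$.

Let $t\ge n+2$. We may assume that $n\ge2$. By \eqref{eq:div}, $xq_r$ factors through $y_0$, so it has filtration $\ge n$. We claim that it becomes null in $T=\cof(D_{n-1}\to\Sph)$. The Adams--Novikov tower gives $T$ a tower as in Lemma~\ref{lem:tower}, with $f=n-2$. Applying that lemma to the last $n-2$ ghosts, we factor $V_r\to T$ through a map $V_r\to\Sigma^{2-n}B$ of filtration $\ge2$, with $B$ even. Applying it twice more, with $f=0$ and $s=1$, we factor this map through
\[ \Sigma^{-n}B^{(2)}\too\Sigma^{1-n}B^{(1)}\too\Sigma^{2-n}B. \]
Both arrows are zero on homotopy groups by parity, and $V_r$ has two cells. This proves the claim.

It follows that the image of $x$ in $\pi_tT$ is divisible by every $p^r$. As $\pi_tT$ is a finitely generated $\ZZ_{(p)}$-module, this image is zero. So $x$ lifts to $D_{n-1}$.
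\end{proof}

\section{Fourier Transforms with Scalar Kernel}\label{sec:four}

Throughout this section, we fix $k\ge0$ and put $N=n+k$. We first show that the invertibility of a transform with scalar kernel can be read off from the effect of the kernel on $\pi_N$. We then apply the lifting criterion.

\subsection{Kernels}

Let $\cD$ be a presentably symmetric monoidal $\infty$-category with unit $\one$, and let $M$ and $M'$ be $[0,N]$-finite. A map $\theta\colon M\otimes M'\to\one^\times$ gives a family of maps $M\to\one^\times$ indexed by $\Omega^\infty M'$. It thus defines a map of commutative algebras
\[ \Four_\theta\colon\one[M]\too\one^{\Omega^\infty M'}. \]
Write $M^\vee=\Sigma^NIM$. The Fourier transform of a pre-orientation $\omega'\colon\tau_{\ge0}\Sigma^NI\to\one^\times$ is the case in which $M'=M^\vee$ and $\theta$ is the evaluation pairing followed by $\omega'$ \cite[Remark 3.12]{BCSY}. The map $\omega'$ is an \emph{$\Sph_{(p)}$-orientation of height $N$} if this transform is an equivalence for all $M$.

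We need three facts from \cite{BCSY}. Assume that $\cD$ is non-zero and $\infty$-semiadditive, and carries a $\ZZ_{(p)}$-orientation $\Sigma^N\QZ\to\one^\times$. A map of commutative algebras is \emph{faithful} if extension of scalars along it is conservative. Such maps are closed under cobase change.
\begin{enumerate}
 \item[(F1)] Every extension of the given orientation to $\tau_{\ge0}\Sigma^NI$ is an $\Sph_{(p)}$-orientation \cite[Theorem 4.39]{BCSY}.
 \item[(F2)] The map $\one[\Sigma^N\QZ]\to\one[\tau_{\ge0}\Sigma^NI]$ is faithful. This is shown in the proof of \cite[Proposition 6.4]{BCSY}, applied to $\tau_{\le N}\Sph\to\ZZ_{(p)}$.
 \item[(F3)] Let $A$ be an $N$-truncated $\pi$-finite $p$-space. Then $\Mod_{\one^A}(\cD)\simeq\cD^A$, and extension of scalars along evaluation at $a\in A$ corresponds to the stalk at $a$. For $\pi$-finite spaces $B$ and $B'$ over $A$, we have $\one^B\otimes_{\one^A}\one^{B'}\simeq\one^{B\times_AB'}$ \cite[Theorem 6.2, Corollary 2.17 and Theorem 2.38]{BCSY}.
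\end{enumerate}

We apply this to $\cD=\cC_{k+1}$, whose unit is $\cC_k$. It is $\infty$-semiadditive, and
\[ \omega_k\colon\Sigma^N\QZ\xrightarrow{\ \Sigma^k\omega\ }\Sigma^kE^\times=\tau_{\ge k}\cC_k^\times\too\cC_k^\times \]
is a $\ZZ_{(p)}$-orientation \cite[Corollary 5.3 and Theorem 5.15]{BCSY}.

\begin{defn}
A \emph{scalar kernel} is a map $\theta\colon M\otimes M'\to\Sigma^kE^\times$. Similarly, an orientation of $\cC_{k+1}$ is \emph{scalar} if it factors through $\Sigma^kE^\times$.
\end{defn}

As $M\otimes M'$ is $L_n$-acyclic, a scalar kernel lifts uniquely to $\Sigma^kF$. Its effect on $\pi_N$ is a character, that is, a map $\chi_\theta\colon M\otimes M'\to\Sigma^NI$. Let $\phi_\theta\colon M'\to M^\vee$ be the adjoint map.

\begin{prop}\label{prop:invertible}
For a scalar kernel $\theta$, the map $\Four_\theta$ is an equivalence if and only if $\phi_\theta$ is.
\end{prop}

\begin{proof}
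Extension of scalars preserves $\pi$-finite limits, by higher semiadditivity, and so commutes with the formation of $\Four_\theta$. We may therefore replace $\cD$ by the modules over any faithful commutative algebra. By (F2) and (F1), we may assume that $\omega_k$ extends to an $\Sph_{(p)}$-orientation $\omega'$.

Both $\theta$ and $\omega'\chi_\theta$ factor through $\tau_{\le N}(M\otimes M')$, since $\Sigma^kF$ and $\Sigma^NI$ are $N$-truncated. They agree on its top Postnikov layer. So their difference factors through a map $\epsilon\colon T\to\one^\times$, where $T=\tau_{\le N-1}(M\otimes M')$ is $\pi$-finite.

The space $A=\Omega^\infty T^\vee$ is connected. The Fourier transform of $\omega'$ identifies the trivial augmentation $\one[T]\to\one$ with evaluation $\one^A\to\one$ at the base point. By (F3), this map is faithful. Its cobase change along the augmentation defined by $\epsilon$ is a faithful algebra over which $\epsilon$ is null. Hence we may assume that $\theta=\omega'\chi_\theta$. Now $\Four_\theta$ is the composite
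\[ \one[M]\iso\one^{\Omega^\infty M^\vee}\xrightarrow{\ \phi_\theta^*\ }\one^{\Omega^\infty M'}. \]
This proves the `if' direction.

Conversely, suppose that $\phi_\theta^*$ is an equivalence. Let $\Phi$ be any fiber of $\Omega^\infty\phi_\theta$. By (F3), $\one\to\one^\Phi$ is an equivalence. In particular $\Phi$ is non-empty, as $\cD\ne0$. By (F3) again, every path space of $\Phi$ has the same property. By induction, all iterated path spaces of $\Phi$ are non-empty, so $\Phi$ is contractible.
\end{proof}

\subsection{Existence}

\begin{thm}\label{thm:main}
Let $M$ be $[0,N]$-finite. There exist a $[0,N]$-finite $M'$ and a scalar kernel $\theta$ for which $\Four_\theta\colon\cC_k[M]\to\cC_k^{\,\Omega^\infty M'}$ is an equivalence, if and only if $M$ is $n$-admissible. In this case $M'\simeq M^\vee$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:invertible}, we may take $M'=M^\vee$ and ask for $\theta$ with $\phi_\theta=\mathrm{id}$. Put $Y=M\otimes\Sigma^nIM$. We are asking whether the evaluation character $\chi$ of $\pi_nY$ is induced by a map $Y\to F$. For every $V$, we have
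\[ \Hom(\pi_n(V\otimes Y),\QZ)\cong[V\otimes M,IIM]\cong[V\otimes M,M]. \]
For $y\colon V\to\Sph$, this isomorphism takes $\chi\circ y_*$ to $y\otimes M$. The claim now follows from Theorem~\ref{thm:lift}.
\end{proof}

\begin{prop}\label{prop:sph}
The following are equivalent:
\begin{enumerate}
 \item Every $n$-negligible map becomes null in $\tau_{\le N}\Sph$, that is, $N\le d(n,p)$.
 \item $\cC_{k+1}$ has a scalar $\Sph_{(p)}$-orientation of height $N$.
 \item Every $[0,N]$-finite spectrum is $n$-admissible.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1), and apply Theorem~\ref{thm:lift} to $Y=\Sigma^nI(\tau_{\le N}\Sph)=\tau_{\ge-k}\Sigma^nI$. We obtain a map $Y\to F$ that is the identity on $\pi_n$. Its $k$-fold suspension gives a scalar extension of $\omega_k$ to $\tau_{\ge0}\Sigma^NI$. By (F1), this proves (2). Next, (2) implies (3) by Theorem~\ref{thm:main}.

Assume (3), and let $y\colon V\to\Sph$ be $n$-negligible. Then $y$ becomes null in each $M_r=\tau_{\le N}(\Sph/p^r)$. We have $\varinjlim IM_r=I(\tau_{\le N}\Sph)$, so the character of $\pi_0(V\otimes I(\tau_{\le N}\Sph))$ defined by $y$ is zero. That is, $y$ becomes null in $II(\tau_{\le N}\Sph)$. This spectrum has the same $1$-connective cover as $\tau_{\le N}\Sph$, and $V$ is $1$-connective. So (1) follows.
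\end{proof}

\section{Admissible Spectra}\label{sec:adm}

It remains to evaluate the admissibility condition. We consider first the truncated Brown--Peterson spectra, and then the truncations of the sphere.

\subsection{Truncated Brown--Peterson spectra}

Below, modules may be taken in the homotopy category. All we use of a $\BPn m$-module $M$ is that $M\to\BPn m\otimes M$ has a retraction.

\begin{thm}\label{thm:bpn}
All $\pi$-finite $\BPn m$-modules are $n$-admissible if and only if $m\le n-1$.
\end{thm}

\begin{proof}
For the `if' direction, it suffices to treat $R=\BPn{n-1}$. Let $C$ be the fiber of the $L_{n-1}$-localization of $\Sigma^{2\nu_n}R$. By the localization theorem \cite[\S7.5]{Rav92}, it is an $R$-module with
\[ \pi_*C=\Sigma^{2\nu_n-n}R_*/(p^\infty,v_1^\infty,\dots,v_{n-1}^\infty). \]
Its top homotopy group is $\pi_nC\cong\QZ$, and multiplication identifies $\pi_{n-i}C$ with the character group of $\pi_iR$. Hence $C\simeq\Sigma^nIR$; this is the self-duality of Mahowald and Rezk \cite{MR}.

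The map $\delta$ lifts to $C$, and the composite $C\to W\to E^\times$ given by Proposition~\ref{prop:first} lifts to $F$. As in Proposition~\ref{prop:U}, the resulting map $\Sigma^nIR\to F$ is an isomorphism on $\pi_n$. By Theorem~\ref{thm:lift}, every $n$-negligible map $y$ becomes null in $IIR$, the $p$-completion of $R$. For a $\pi$-finite $R$-module $M$, the map $M\to R\otimes M\simeq IIR\otimes M$ has a retraction. So $y\otimes M$ is null.

For the converse, use the periodicity theorem \cite{HS} to choose a generalized Moore spectrum $V$ of type $n$. It is built from $\Sph$ by successively coning off $v_j$-self maps, for $0\le j<n$, which are injective on $\BP_*$ and zero on $K(n)_*$. The $n$ boundary maps are therefore ghosts, and are surjective on $K(n)_*$. After a shift, they compose to a map $q\colon V\to\Sph$.

Let $v$ be a $v_n$-self map of $V$. For large $r$, the map $qv^r$ is $n$-negligible. It is non-zero in $K(n)$-cohomology, and hence in $k(n)$-cohomology. As its source is finite, it is non-null in $\tau_{\le a}k(n)$ for large $a$. So $\tau_{\le a}k(n)$ is not $n$-admissible, although it is a $\pi$-finite $\BPn m$-module for every $m\ge n$.
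\end{proof}

\subsection{Truncated spheres}

\subsubsection{The vanishing curve}

Let $g(d)$ be the least $g$ for which $D_g\to\Sph\to\tau_{\le d}\Sph$ is null. This is a uniform version of the vanishing curve of the Adams--Novikov spectral sequence. The following shows that it determines, up to an error logarithmic in $d$, the heights $n$ for which $d(n,p)\ge d$.

\begin{prop}\label{prop:curve}
If $d\le d(n,p)$, then $g(d)\le n+1$. Conversely, we have $d\le d(n,p)$ whenever there is an integer $g$ with
\[ g(d)\le g\le n+1\qquad\text{and}\qquad d\le g+2\nu_{n+1-g}. \]
\end{prop}

\begin{proof}
The first claim holds because $D_{n+1}\to\Sph$ is $n$-negligible.

For the second, put $T_\sigma=\tau_{\le d}\cof(D_{\sigma+1}\to\Sph)$ for $-1\le\sigma\le g-1$. By assumption, $\Sph\to\tau_{\le d}\Sph$ factors through $T_{g-1}$. The homotopy groups of $\fib(T_\sigma\to T_{\sigma-1})$ vanish above degree $d$, and are quotients of those of $\Sigma^{-\sigma}\BP\otimes\oBP^{\otimes\sigma}$. So this fiber is $\Sigma^{-\sigma}A_\sigma$, where $A_\sigma$ is even, bounded and $(d+\sigma)$-truncated.

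By Lemma~\ref{lem:cosyz}, we can choose $A_\sigma^{(n-\sigma)}$ to vanish above degree
\[ 2n+d-(\sigma+2\nu_{n-\sigma})\ \le\ 2n+d-(g-1+2\nu_{n+1-g})\ \le\ 2n+1. \]
Here we used that $\sigma+2\nu_{n-\sigma}$ decreases with $\sigma$. Being even, these spectra are $2n$-truncated. By Lemma~\ref{lem:tower}, every map $V\to T_{g-1}$ of filtration $\ge n$ factors through an $n$-truncated spectrum. It is thus null if $V$ is $(n+1)$-connective.
\end{proof}

We combine this with two known bounds on $g$. The first is the Hopkins--Smith form of the nilpotence theorem, which states that
\begin{equation}\label{eq:HS}
 g(d)=o(d)\qquad\text{as } d\to\infty;
\end{equation}
see \cite{Mat} and \cite[Appendix B]{BHS}. It is also phrased as a sublinear bound, uniform over all connective spectra $X$, on the Adams--Novikov filtration of non-zero classes in $\pi_{\le d}X$. To pass from that form to \eqref{eq:HS}, take $X$ to be the $d$-fold suspension of the dual of the $d$-skeleton of $D_g$.

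The second is the classical vanishing line. For $p$ odd and $s=2j+\epsilon$ with $\epsilon\in\{0,1\}$, let
\[ e_s=j(2p^2-2p-2)+\epsilon(2p-3) \]
be the stem of $\alpha_1^\epsilon\beta_1^j$.

\begin{lem}\label{lem:line}
If $p$ is odd and $d<e_s$, then $g(d)\le s$.
\end{lem}

\begin{proof}
Let $\mathcal{P}=H^*(\BP;\FF_p)$ be the algebra of reduced powers. Start with $X_0=\Sph$. Given $X_i$ of finite type with even cells, choose a map $X_i\to P_i$ to a free spectrum of finite type that realizes a minimal set of $\mathcal P$-module generators of $H^*(X_i;\FF_p)$. Its cofiber $X_{i+1}$ again has even cells.

The cohomology of $X_s$ is the $s$-th syzygy in the minimal resolution of $\FF_p$ over $\mathcal P$. It thus starts in the lowest internal degree of $\Ext^s_{\mathcal P}(\FF_p,\FF_p)$. The May spectral sequence \cite[\S3.2]{Rav86} for this $\Ext$ has one exterior generator of internal degree $2p-2$. Its other generators, exterior in cohomological degree $1$ or polynomial in cohomological degree $2$, have internal degree $\ge p(2p-2)$. So $X_s$ is $(2p-2)(pj+\epsilon)$-connective, and $\Sigma^{-s}X_s$ is $e_s$-connective.

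Finally, $D_1\otimes X_i\to X_i\to P_i$ is null, since $P_i$ is a $\BP$-module. Inductively, $D_s\to\Sph$ factors through $\Sigma^{-s}X_s$, and hence becomes null in $\tau_{\le d}\Sph$.
\end{proof}

\subsubsection{The range of spherical orientations}

\begin{thm}\label{thm:range}
The numbers $d(n,p)$ satisfy the following:
\begin{enumerate}
 \item For every $p$, we have $d(n,p)/n\to\infty$ as $n\to\infty$.
 \item If $p$ is odd, then $d(n,p)\ge2n$.
 \item For every $k$, we have $d(n,p)\ge n+k$ for all but finitely many pairs $(n,p)$.
 \item If $p\ge5$ and $7\le n\le2p+1$, then $d(n,p)=e_{n-3}-1$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) and (2), we apply Proposition~\ref{prop:curve} with $g=\lfloor n/2\rfloor+1$, so that $n+1-g=\lceil n/2\rceil$. Fix an integer $c\ge1$. For large $n$, we have $g(cn)\le g$ by \eqref{eq:HS}, and also $cn\le2\nu_{\lceil n/2\rceil}$. This proves (1).

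For odd $p$, we have $e_g\ge5g-2>2n$, so $g(2n)\le g$ by Lemma~\ref{lem:line}. It remains to check that $2n\le g+2\nu_{\lceil n/2\rceil}$. For $n=1,2$, this reads $2\le3$ and $4\le4$. For $n\ge3$, it follows from $2\nu_m\ge3^m-1\ge4m$ for $m\ge2$. This proves (2).

For (3), each prime has only finitely many exceptional heights, by (1). If $p$ is odd and $2p-4\ge2k$, then it has none. Indeed, the heights $n\ge k$ are covered by (2). For $n<k$, we use that $\tau_{\le2p-4}\Sph=\ZZ_{(p)}$, which gives $d(n,p)\ge2p-4$.

For (4), put $s=n-3=2j+\epsilon$, so that $4\le s\le2p-2$. Then
\[ e_s\le(p-1)(2p^2-2p-2)<2p^3<2\nu_4. \]
Lemma~\ref{lem:line} and Proposition~\ref{prop:curve}, with $g=s$, give $d(n,p)\ge e_s-1$.

For the reverse inequality, recall that the Smith--Toda complex $V(2)$ exists for $p\ge5$ \cite{Toda}. It has dimension $2p^2+2p-1$, and the projection to its top cell is a composite of three ghosts. Let $V$ be the suspension of $V(2)$ whose top cell has dimension $e_s$, and consider
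\[ y\colon V\too\Sigma^{e_s}\Sph\xrightarrow{\ \alpha_1^\epsilon\beta_1^j\ }\Sph. \]
This map has filtration $\ge3+s=n$. When $n=7$, the bottom cell of $V$ has dimension $2p^2-6p-3\ge17$, and this dimension increases strictly with $n$. So $y$ is $n$-negligible.

Dually, $y$ is the class $\alpha_1^\epsilon\beta_1^j$ on the bottom cell of a finite spectrum with $\BP$-homology $\BP_*/(p,v_1,v_2)$. This class is non-zero on the Adams--Novikov $E_2$-page. Indeed, $\alpha_1$ and $\beta_1$ map to the exterior and the polynomial generator of the cohomology of the quotient Hopf algebra $\FF_p[t_1]/(t_1^p)$; see \cite{Rav86}. By sparseness, non-zero differentials have length $\ge2p-1>s$, so the class is not hit. Hence $y$ is not null. As $V$ has dimension $e_s$, it stays non-null in $\tau_{\le e_s}\Sph$. Therefore $d(n,p)<e_s$.
\end{proof}

\begin{rem}
For $k=1$, the criterion is immediate to evaluate. A map from an $(n+1)$-connective spectrum to $\tau_{\le n+1}\Sph$ is determined by its effect on $\pi_{n+1}$. So $d(n,p)\ge n+1$ if and only if $\pi_{n+1}\Sph$ has no non-zero class of filtration $\ge n$. At $p=2$, the groups $E_2^{s,t}$ vanish for $t$ odd and for $t<2s$, and $E_2^{s,2s}$ is generated by $\alpha_1^s$. The only candidate is thus $\eta^{n+1}$. Hence the orientation predicted in \cite[Conjecture 7.10]{BCSY} exists, and can be taken scalar, except when $p=2$ and $n\le2$. In those two cases there is no scalar one. They are the cases singled out in \cite{KR}, where the braiding character of the invertible module $\Sigma E$ appears.
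\end{rem}

\subsubsection{Beyond scalar kernels}

The results above leave one natural problem open.

\begin{ques}\label{q}
Is $\cC_{k+1}$ $(\Sph_{(p)},n+k)$-orientable for every $k$?
\end{ques}

By Proposition~\ref{prop:sph}, when $n+k>d(n,p)$, any such orientation must remain non-null after projection to $\tau_{<k}\cC_k^\times$. It must therefore involve non-trivial invertible objects in one of $\cC_1,\dots,\cC_k$. Our methods neither construct the required objects nor rule them out.

\end{document}
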